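\documentclass[pra,aps]{revtex4}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\E{{\mathbb E}}
\newcommand\EE{{\mathcal E}}
\newcommand\NN{{\mathcal N}}
\newcommand\eps{\varepsilon}
\newcommand\half{\tfrac12}
\renewcommand\rho\varrho
\newcommand\Tr{{\rm Tr}\,}
\newcommand\ef{e_{\rm free}}
\newcommand\Ef{E_{\rm free}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Proof of the Energy Asymptotics of the Low Density Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lieb, Seiringer and Solovej proved that a repulsive short-range interaction of scattering length $a$ raises the ground state energy density of a dilute spin $1/2$ Fermi gas by $8\pi a\rho_\uparrow\rho_\downarrow$, to leading order. We give a short and elementary proof of their theorem and of its two-dimensional version. It covers hard cores and any number of spin states, and its error bounds are at least as good as the original ones. The upper bound uses a trial state that is normalized by construction, obtained from the free gas by deleting close pairs of particles at random. The lower bound uses a comparison of eigenvalues that softens the potential at no cost in kinetic energy.
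\end{abstract}

\maketitle

\section{Introduction}

In units with $\hbar^2/2m=1$, a dilute gas of spin $1/2$ fermions with a repulsive pair potential of scattering length $a$ has the ground state energy density
\beq\label{formula}
e(\rho_\uparrow,\rho_\downarrow)=\frac35(6\pi^2)^{2/3}\big(\rho_\uparrow^{5/3}+\rho_\downarrow^{5/3}\big)+8\pi a\rho_\uparrow\rho_\downarrow+o(a\rho^2),
\qquad \rho=\rho_\uparrow+\rho_\downarrow .
\eeq
This formula was known in the 1950s \cite{huang,lee}. It became a theorem in the work of Lieb, Seiringer and Solovej \cite{LSS}. Their proof allows hard cores, and it also gives the corresponding result in two dimensions (2D), where $1/|\ln(\rho a^2)|$ takes the place of $a$.

Later work has aimed mainly at higher precision. Falconi, Giacomelli, Hainzl and Porta \cite{FGHP} rederived (\ref{formula}) for smooth potentials by Bogoliubov transformations of fermion pairs. Along these lines Giacomelli \cite{Gia1,Gia2} obtained an error of the optimal order, eventually for all integrable potentials, and pointed out in \cite{Gia2} that the lower bound can be adapted to hard cores with a worse error. The next term in the expansion was established for square-integrable potentials by Giacomelli, Hainzl, Nam and Seiringer \cite{GHNS1,GHNS2}. With hard cores allowed, sharper upper bounds are due to Lauritsen \cite{Lau} in 3D and to Hainzl, Saxler and Seiringer \cite{HSS} in 2D.

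Our aim is to prove the theorems of \cite{LSS}, in their full generality, with as little machinery as possible. Three parts of the existing arguments turn out to be avoidable.

\begin{itemize}
\item The natural trial function is a Slater determinant times a Jastrow factor \cite{jastrow}, and its norm is exponentially small in the particle number. In \cite{LSS,Lau,HSS} this is handled by confining the particles to boxes of a carefully chosen size, combined in 3D with estimates on determinants or with a cluster expansion. (For bosons, a recent treatment without small boxes is \cite{BBCOS}.) We use instead a mixed state whose trace is exactly one. Its energy is estimated from the two- and three-particle densities of the free gas.

\item Dyson's lemma \cite{dyson,LY1998} trades kinetic energy for a softer potential, but fermions need their kinetic energy to fill the Fermi sea. For this reason a version of the lemma with a momentum cutoff is developed in \cite{LSS}. We compare eigenvalues rather than operators, and then all of the kinetic energy can be kept.

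\item The lower bound in \cite{LSS} relies on {\it a priori} information about the ground state, drawn from the upper bound and from inequalities of Graf and Solovej \cite{GS} and of Lieb and Yau \cite{LYau}. Here the Pauli principle and the Schwarz inequality suffice.
\end{itemize}

Apart from the existence of the thermodynamic limit, the only results we quote are the basic properties of the two-body scattering problem. The estimates are the same in both dimensions. Only the choice of one length differs, and for 2D it is made in Section~\ref{2dsect}.

\section{Model and Main Results}

Let $d=3$ or $d=2$. The potential $v:\R^d\to[0,\infty]$ is measurable and radial, vanishes for $|x|>R_0$, and has scattering length $a>0$, whose definition is recalled in (\ref{defb}). The Hamiltonian
\beq
H=\sum_{i=1}^N-\Delta_i+\sum_{1\le i<j\le N}v(x_i-x_j)
\eeq
is understood as a quadratic form, so that hard cores are included. Particle $i$ has a fixed spin $\sigma(i)\in\{1,\dots,q\}$, and $N_\sigma$ particles have spin $\sigma$. A {\it wave function} is always antisymmetric in the coordinates of the particles of each spin.

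Let $E_0(\{N_\sigma\},L)$ be the ground state energy in the cube $[0,L]^d$ with Dirichlet boundary conditions. The limit
\beq
e=\lim_{L\to\infty}L^{-d}E_0(\{N_\sigma\},L),\qquad N_\sigma/L^d\to\rho_\sigma,
\eeq
exists \cite{ruelle,robinson}. We put $\rho=\sum_\sigma\rho_\sigma$ and omit any spin state that is empty. The letter $C$ denotes constants that depend only on $q$.

\begin{thm}\label{T1}
Let $d=3$. If $a\rho^{1/3}$ is smaller than a constant depending only on $R_0/a$, then
\beq
e=\frac35(6\pi^2)^{2/3}\sum_{\sigma}\rho_\sigma^{5/3}+8\pi a\sum_{\sigma<\tau}\rho_\sigma\rho_\tau+a\rho^2\eps,
\qquad -C\big(a\rho^{1/3}\big)^{1/3}\le\eps\le C\big(a\rho^{1/3}\big)^{2/3}.
\eeq
\end{thm}

\begin{thm}\label{T2}
Let $d=2$. If $\rho a^2$ is smaller than a constant depending only on $R_0/a$, then
\beq
e=2\pi\sum_\sigma\rho_\sigma^2+\frac{8\pi}{|\ln(\rho a^2)|}\sum_{\sigma<\tau}\rho_\sigma\rho_\tau+\frac{\rho^2\eps}{|\ln(\rho a^2)|},
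\qquad -\frac{C}{|\ln(\rho a^2)|^{2/5}}\le\eps\le C\,\frac{\ln|\ln(\rho a^2)|}{|\ln(\rho a^2)|}.
\eeq
\end{thm}

These contain Theorems 1 and 2 of \cite{LSS}, where the exponents $1/3$, $2/3$ and $2/5$ are $1/13$, $2/9$ and $1/10$, respectively.

We write $\mu_\sigma$ for the Fermi energy at density $\rho_\sigma$, which is $(6\pi^2\rho_\sigma)^{2/3}$ in 3D and $4\pi\rho_\sigma$ in 2D. The same expression with $\rho$ in place of $\rho_\sigma$ is denoted by $\mu$, so that $\mu_\sigma\le\mu$. The first term in both theorems is the energy density of the free gas,
$$
\ef=\frac d{d+2}\sum_\sigma\mu_\sigma\rho_\sigma .
$$

\section{Outline of Proof}

Both bounds involve a length $R$ that is larger than $R_0$ and smaller than the mean particle distance.

For the upper bound (Section~\ref{upsect}), let $f$ be the zero-energy scattering solution, normalized to equal $1$ from radius $R$ on. Start from the free ground state, mark each pair of particles with probability $1-f(x_i-x_j)^2$, and delete {\it both} members of every marked pair. The survivors carry the Jastrow correlations, and no probability has been lost. The few deleted particles are made up for by starting at a slightly higher density. The construction combines Mat\'ern's thinning of point processes \cite{matern} with localization in Fock space \cite{DG,lewin}, in which particles are discarded independently of each other. We have not seen it used for a trial state before.

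For the lower bound (Section~\ref{lowsect}) we keep the first step of \cite{LSS}. The particles of one spin are regarded as free fermions that move among the others, which are held fixed, and fixed particles with a close neighbor are ignored. We treat the resulting one-body problem differently. By changing only the $s$-wave part of a function near each scatterer, we show that the low eigenvalues lie above those of the Laplacian plus a small multiple of a projection. The energy shift caused by this projection is bounded with one application of the Schwarz inequality. It then remains to check that few particles were ignored.

\section{Upper Bound to the Ground State Energy}\label{upsect}

Fix $R>R_0$, and let $B$ be the ball of radius $R$ about the origin, with volume $|B|$. We use two facts from the appendix of \cite{LY2001}.
\begin{itemize}
\item The scattering length is characterized by
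\beq\label{defb}
b\equiv\min_{\phi\in H^1(B),\ \phi|_{\partial B}=1}\ \int_B\Big(|\nabla\phi|^2+\half v|\phi|^2\Big)
=\begin{cases}4\pi a/(1-a/R)& (d=3),\\ 2\pi/\ln(R/a)& (d=2).\end{cases}
\eeq
\item The minimizer $f$ is radial and $0\le f\le1$. Moreover, $1-f(x)$ is at most $\frac b{4\pi}(|x|^{-1}-R^{-1})$ in 3D, and at most $\frac b{2\pi}\ln(R/|x|)$ in 2D.
\end{itemize}
Extend $f$ by $1$ outside $B$, and let $\xi=|\nabla f|^2+\half vf^2$. Integration of the last bounds gives $\int(1-f)\le bR^2/(2d)$. Together with the Schwarz inequality, this yields
\beq\label{fprop}
\int\xi=b,\qquad \int(1-f^2)\le\half bR^2,\qquad \Big(\int|\nabla f|\Big)^2\le b|B| .
\eeq
Our two small parameters are
\beq\label{par}
t=R\rho^{1/d}\quad\text{and}\quad\lambda=b\rho^{1-2/d}.\qquad\text{We assume throughout that } t\le\tfrac14 \text{ and } \lambda\le1 .
\eeq
Note that $\mu R^2<16t^2\le1$ and $\rho bR^2=\lambda t^2$. In this section we prove that
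\beq\label{upper}
e\le\ef+2b\sum_{\sigma<\tau}\rho_\sigma\rho_\tau+Cb\rho^2t^2 .
\eeq

Let $\T$ be the torus obtained from the cube $[0,\ell]^d$, with $\ell>2R$. On $\T$ we regard $f$, $v$ and $\xi$ as functions of the periodic distance, which can only increase $v$. We abbreviate $f_{ij}=f(x_i-x_j)$, and likewise for $v$ and $\xi$.

\begin{lem}\label{delete}
Let $\Phi$ be a smooth normalized wave function of $n$ particles on $\T$. Let $\chi$ be smooth, with $0\le\chi\le1$ and with compact support in the open cube, and put $u_i=\chi(x_i)\prod_{j\ne i}f_{ij}$. Then there is a random vector $m=\{m_\sigma\}$ of particle numbers, taking finitely many values, such that
\begin{align}
\E\,m_\sigma&=\sum_{i:\,\sigma(i)=\sigma}\|u_i\Phi\|^2,\label{number}\\
\E\,E_0(m,\ell)&\le\sum_{i=1}^n\int\Big(|\nabla_i(u_i\Phi)|^2+\half\sum_{j\ne i}v_{ij}|u_i\Phi|^2\Big).\label{energy}
\end{align}
\end{lem}

\begin{proof}
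Add a label $0$, which stands for the wall, and set $f_{0i}=\chi(x_i)$. For each graph $G$ with vertex set $\{0,1,\dots,n\}$, define
$$
K_G=\prod_{\{i,j\}\in G}\big(1-f_{ij}^2\big)^{1/2}\prod_{\{i,j\}\notin G}f_{ij}.
$$
Expanding the product of $(1-f_{ij}^2)+f_{ij}^2$ over all pairs shows that $\sum_GK_G^2=1$. We may therefore give $G$ the probability $\|K_G\Phi\|^2$. Let $A(G)$ be the set of $i\ge1$ that belong to no edge of $G$, and let $m_\sigma(G)$ be the number of those with spin $\sigma$.

Fix the coordinates $x_j$ with $j\notin A(G)$. In the remaining coordinates $K_G$ is a constant times a product of factors $f$ and $\chi$. It is symmetric, bounded, and in $H_0^1$. Hence $K_G\Phi$ is a Dirichlet wave function with particle numbers $m(G)$. Apply the variational principle to it, and integrate over the fixed coordinates. This gives
\beq\label{oneG}
E_0(m(G),\ell)\,\|K_G\Phi\|^2\le\sum_{i\in A(G)}\int\Big(|\nabla_i(K_G\Phi)|^2+\half\sum_{j\ne i}v_{ij}|K_G\Phi|^2\Big),
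\eeq
where we have added the nonnegative terms with $j\notin A(G)$.

Now fix $i$. If $i\in A(G)$, then $K_G=u_iK'_G$, where $K_G'$ collects the factors of the pairs not containing $i$. This function does not depend on $x_i$. The graphs with $i\in A(G)$ are just the graphs on the other vertices, so
$$
\sum_{G:\,i\in A(G)}(K_G')^2=1 .
$$
Summing (\ref{oneG}) over $G$ thus gives (\ref{energy}). The same identity shows that $i\in A(G)$ with probability $\|u_i\Phi\|^2$, which gives (\ref{number}).
\end{proof}

The fluctuating particle number is dealt with in the usual way \cite{ruelle,robinson}:
\beq\label{boxes}
\text{if }\ \E\,m_\sigma>\rho_\sigma(\ell+R_0)^d\ \text{ for all }\sigma,\quad\text{then}\quad e\le(\ell+R_0)^{-d}\,\E\,E_0(m,\ell).
\eeq
Indeed, a cube of side $L$ contains $M=\lfloor L/(\ell+R_0)\rfloor^d$ cubes of side $\ell$, separated by corridors of width $R_0$. For each value of $m$, put a state of energy close to $E_0(m,\ell)$ into $\lfloor M\,{\rm Prob}(m)\rfloor$ of them, and antisymmetrize. For large $L$ this state has at least $N_\sigma$ particles of spin $\sigma$. Since $v\ge0$, the energy $E_0$ is nondecreasing in each particle number, and (\ref{boxes}) follows. We shall let $\ell\to\infty$ at fixed density.

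Let $\delta=4\lambda t^2\le1/4$. We take $\Phi$ to be the free ground state on $\T$ at the densities $(1+\delta)\rho_\sigma$. That is, $\Phi$ is the product over $\sigma$ of the normalized Slater determinants of the $n_\sigma$ plane waves with $k\in(2\pi/\ell)\Z^d$ and $k^2\le(1+\delta)^{2/d}\mu_\sigma$. As $\ell\to\infty$,
\beq\label{freelim}
\ell^{-d}n_\sigma\to(1+\delta)\rho_\sigma,\qquad \ell^{-d}\sum_i\|\nabla_i\Phi\|^2\to(1+\delta)^{1+2/d}\ef .
\eeq
We assume from now on that $\ell$ is so large that $n\le2\rho\ell^d$.

To compute a marginal of $|\Phi|^2$, expand the determinants in the variables that are kept. The complementary minors are orthogonal, so the marginal is an average of squared moduli of products of small normalized determinants of plane waves. The same holds for $|\Delta_i\Phi|^2$, with $\Delta_i$ applied to the small determinants. All momenta obey $k^2\le2\mu$, and we read off the following.
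\begin{itemize}
\item[(a)] The marginal of $|\Phi|^2$ in $(x_i,x_j)$ equals $\ell^{-2d}$ if the two spins differ. Otherwise it is an average of the functions $\ell^{-2d}[1-\cos((k-k')\cdot(x_i-x_j))]$, and so it is at most $\ell^{-2d}\min\{2,\,4\mu|x_i-x_j|^2\}$.
\item[(b)] The marginal of $|\Delta_i\Phi|^2$ in $(x_i,x_j)$ is at most $8\mu^2\ell^{-2d}$.
\item[(c)] The marginal of $|\Phi|^2$ in any three variables is at most $6\ell^{-3d}$.
\end{itemize}

We first estimate the terms in Lemma~\ref{delete} with $u_i$ replaced by $F_i=\prod_{j\ne i}f_{ij}$. From $1-F_i^2\le\sum_{j\ne i}(1-f_{ij}^2)$, (a) and (\ref{fprop}) we get
\beq\label{survive}
\|F_i\Phi\|^2\ge1-2\rho bR^2=1-\delta/2 .
\eeq
An integration by parts shows that the $i$-th term in (\ref{energy}) becomes
\beq\label{Ei}
\EE_i=\|\nabla_i\Phi\|^2+{\rm Re}\int(1-F_i^2)\,\overline\Phi\,\Delta_i\Phi+\int\Big(|\nabla_iF_i|^2+\half\sum_{j\ne i}v_{ij}F_i^2\Big)|\Phi|^2 .
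\eeq
By the Schwarz inequality, (a) and (b), the second term is at most
$$
\sum_{j\ne i}\int(1-f_{ij}^2)\,|\Phi|\,|\Delta_i\Phi|\le C\mu\rho bR^2\le Cb\rho t^2 .
$$
In the third term we use $0\le f\le1$ to bound the bracket by
$$
\sum_{j\ne i}\xi_{ij}+\sum_{j\ne i}\ \sum_{l\ne i,j}|\nabla f(x_i-x_j)|\,|\nabla f(x_i-x_l)| .
$$
By (a) and (\ref{fprop}), the terms $\xi_{ij}$ with $\sigma(j)\ne\sigma(i)$ contribute $b(n-n_{\sigma(i)})\ell^{-d}$. The other terms $\xi_{ij}$ contribute at most $Cb\rho\mu R^2$, because $\xi$ is supported in $B$. By (c) and (\ref{fprop}), the double sum contributes at most $C\rho^2b|B|\le Cb\rho t^d$. Altogether,
\beq\label{sumEi}
\sum_i\EE_i\le\sum_i\|\nabla_i\Phi\|^2+2b\,\ell^{-d}\sum_{\sigma<\tau}n_\sigma n_\tau+Cb\rho t^2n .
\eeq

The factor $\chi$ has no effect in the limit. Up to a phase, $\psi=F_i\Phi$ is invariant under a common translation of all particles. Hence the marginals of $|\psi|^2$, $|\nabla_i\psi|^2$ and $v_{ij}|\psi|^2$ in $x_i$ are constant, and that of $\nabla_i|\psi|^2$ is zero. If $[\,\cdot\,]_{\rm av}$ denotes the average over the cube, it follows that $\|u_i\Phi\|^2=[\chi^2]_{\rm av}\|\psi\|^2$, and that the $i$-th term in (\ref{energy}) equals
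$$
[\chi^2]_{\rm av}\,\EE_i+[|\nabla\chi|^2]_{\rm av}\,\|\psi\|^2 .
$$
Let $\chi$ rise from $0$ to $1$ in a boundary layer of width $\sqrt\ell$. Then $[\chi^2]_{\rm av}\to1$ and $[|\nabla\chi|^2]_{\rm av}\to0$ as $\ell\to\infty$.

Since $(1+\delta)(1-\delta/2)>1$, the hypothesis of (\ref{boxes}) holds for large $\ell$, by (\ref{number}), (\ref{freelim}) and (\ref{survive}). Letting $\ell\to\infty$ and using (\ref{energy}), (\ref{freelim}) and (\ref{sumEi}), we obtain
$$
e\le(1+\delta)^{1+2/d}\ef+2b(1+\delta)^2\sum_{\sigma<\tau}\rho_\sigma\rho_\tau+Cb\rho^2t^2 .
$$
This proves (\ref{upper}), because $\delta\ef\le C\lambda t^2\rho^{1+2/d}=Cb\rho^2t^2$ and $\delta\le4t^2$.

In 3D put $\alpha=a\rho^{1/3}$, and choose $R$ so that $t=\alpha^{1/3}$. Then $a/R=\alpha^{2/3}$, so $R>R_0$ and (\ref{par}) hold for small $\alpha$. Moreover $b\le4\pi a(1+2\alpha^{2/3})$, and (\ref{upper}) gives the upper bound in Theorem~\ref{T1}.

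\section{Lower Bound to the Ground State Energy}\label{lowsect}

Under the same assumptions $R>R_0$ and (\ref{par}), we now prove that
\beq\label{lower}
e\ge\ef+2b\sum_{\sigma<\tau}\rho_\sigma\rho_\tau-Cb\rho^2\Big(t^2+(\lambda/t^d)^{2/3}\Big).
\eeq
A Dirichlet wave function, extended by zero, is a wave function of the same energy on a torus whose side is longer by $R_0$. This change of size does not affect the limit, so we work on a torus of large side $L$. Its normalized plane waves are $\varphi_k(x)=L^{-d/2}e^{ik\cdot x}$ with $k\in(2\pi/L)\Z^d$.

Let $[s]_+=\max\{s,0\}$. For a one-body Hamiltonian $h\ge0$, let $\NN(h,E)$ be the number of eigenvalues below $E$. This is the largest dimension of a subspace on which the form $h-E$ is negative definite, and
\beq\label{count}
\Tr[\nu-h]_+=\int_0^\nu\NN(h,E)\,dE .
\eeq
If $h$ contains hard cores, it acts on the closure of its form domain, and $[\nu-h]_+$ is zero on the orthogonal complement. We use the Pauli principle in the following form. On antisymmetric functions of $M$ variables,
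\beq\label{pauli}
\sum_{i=1}^MA_i\le\Tr A\quad\text{for } A\ge0,\qquad\text{and hence}\qquad\sum_{i=1}^Mh_i\ge\nu M-\Tr[\nu-h]_+ .
\eeq

\subsection{A Dyson lemma for eigenvalues}

Let $Y$ be a finite subset of the torus whose points are at distance at least $2R$ from each other. The balls $B_y$ of radius $R$ about the points $y\in Y$ are then disjoint. Let $\Pi$ be the orthogonal projection onto the span of their characteristic functions, and put
$$
h_Y=-\Delta+\half\sum_{y\in Y}v(x-y),\qquad w=\frac{b\,(1-\mu R^2)}{|B|}>0 .
$$

\begin{lem}\label{soft}
For $0<E\le\mu$ we have $\NN(h_Y,E)\le\NN(-\Delta+w\Pi,E)$.
\end{lem}

\begin{proof}
It suffices to find a linear map $\psi\mapsto\tilde\psi$, from the form domain of $h_Y$ into $H^1$, such that
\beq\label{compare}
\langle\psi|h_Y-E|\psi\rangle\ge\langle\tilde\psi|-\Delta+w\Pi-E|\tilde\psi\rangle .
\eeq
Indeed, on a subspace where the left side is negative definite such a map is injective, and the right side is negative definite on the image.

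Let $g(x)$ be the average of $\cos(\sqrt E\,\omega\cdot x)$ over all unit vectors $\omega$. This function is radial and satisfies $-\Delta g=Eg$. Since $ER^2<1$, it decreases with $|x|$ in $B$, and there
$$
1\ge g\ge g(R)\ge1-\half\mu R^2>0 .
$$

Outside the balls we set $\tilde\psi=\psi$. Consider one ball, and take its center as the origin. Write $\psi=g\eta+\psi_\perp$ in this ball, where $g\eta$ is the spherical average of $\psi$, and define
$$
\tilde\psi=cg+\psi_\perp,\qquad c=\eta(R).
$$
The boundary values are unchanged, so $\tilde\psi\in H^1$.

Let $D(\psi)=\int_B(|\nabla\psi|^2-E|\psi|^2)$. Neither $D$ nor $\int_Bv|\psi|^2$ has a cross term between $\psi_\perp$ and a radial function. For radial $\eta$, integration by parts gives
$$
D(g\eta)=\int_Bg^2|\nabla\eta|^2+|\eta(R)|^2\int_{\partial B}g\,\partial_rg ,
$$
and the boundary term is the same for $\eta$ and for the constant $c$. Dropping $\int_Bv|\psi_\perp|^2$ and using (\ref{defb}), we find
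$$
D(\psi)+\half\int_Bv|\psi|^2-D(\tilde\psi)\ \ge\ \int_Bg^2\Big(|\nabla\eta|^2+\half v|\eta|^2\Big)\ \ge\ g(R)^2\,b\,|c|^2\ \ge\ \frac w{|B|}\Big|\int_B\tilde\psi\Big|^2 .
$$
The last step uses $g(R)^2\ge1-\mu R^2$ and $|\int_B\tilde\psi|=|c|\int_Bg\le|c|\,|B|$. Summing over the balls gives (\ref{compare}).
\end{proof}

Next we bound the energy shift of a Fermi sea from below. The use of the Schwarz inequality in the proof is a variant of an argument of Nussbaum and Szko{\l}a \cite{NS} in quantum hypothesis testing.

\begin{lem}\label{shift}
For $0<\nu\le\mu$,
\beq
\Tr[\nu+\Delta]_+-\Tr[\nu-h_Y]_+\ge\theta(\nu)\,|Y|,\qquad\text{where}\quad
\theta(\nu)=\frac{b\,(1-\mu R^2)^2}{L^d}\sum_{k^2<\nu}\frac{\nu-k^2}{\nu-k^2+w}.
\eeq
\end{lem}

\begin{proof}
By Lemma~\ref{soft} and (\ref{count}), we may replace $h_Y$ by $h=-\Delta+w\Pi$. Let $\gamma$ be the projection onto the eigenfunctions of $h$ with eigenvalue below $\nu$, and write $\kappa_k=\nu-k^2$. Then
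$$
-\Tr[\nu-h]_+=\Tr[\gamma(h-\nu)\gamma]=\sum_k\Big(-\kappa_k\|\gamma\varphi_k\|^2+w\|\Pi\gamma\varphi_k\|^2\Big).
$$
The terms with $k^2\ge\nu$ are nonnegative, and we drop them. Adding $\Tr[\nu+\Delta]_+=\sum_{k^2<\nu}\kappa_k$, we obtain
$$
\Tr[\nu+\Delta]_+-\Tr[\nu-h]_+\ \ge\ \sum_{k^2<\nu}\Big(\kappa_k\|(1-\gamma)\varphi_k\|^2+w\|\Pi\gamma\varphi_k\|^2\Big)\ \ge\ \sum_{k^2<\nu}\frac{\kappa_kw}{\kappa_k+w}\,\|\Pi\varphi_k\|^2 .
$$
The last step is the Schwarz inequality, applied to $\|\Pi\varphi_k\|\le\|(1-\gamma)\varphi_k\|+\|\Pi\gamma\varphi_k\|$. Finally, for $k^2<\mu$,
$$
\|\Pi\varphi_k\|^2=\frac{|Y|}{L^d|B|}\Big(\int_B\cos(k\cdot x)\,dx\Big)^2\ge\frac{|Y|\,|B|}{L^d}\,(1-\mu R^2).\qedhere
$$
\end{proof}

As $L\to\infty$, the sum in $\theta(\mu_\sigma)$ becomes an integral over a Fermi ball. We have $w/(\kappa+w)\le(w/\kappa)^{2/3}$ for $\kappa>0$, and
$$
\int_{k^2<\mu_\sigma}\Big(\frac w{\mu_\sigma-k^2}\Big)^{2/3}dk\le Cw^{2/3}\mu^{d/2-2/3}\le C\rho\,(w/\mu)^{2/3}.
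$$
Since $w/\mu\le C\lambda/t^d$ and $\mu R^2\le16t^2$, it follows that
\beq\label{theta}
b\rho_\sigma-Cb\rho\Big(t^2+(\lambda/t^d)^{2/3}\Big)\le\lim_{L\to\infty}\theta(\mu_\sigma)\le b\rho_\sigma .
\eeq

\subsection{A bound on the number of close particles}

Let $\Psi$ be any normalized wave function of finite energy, and let $\langle\,\cdot\,\rangle$ denote expectation in $\Psi$. Define its excess energy $\EE$ by
$$
\EE=\langle H\rangle-\Ef,\qquad \Ef=\sum_\sigma\Big(\mu_\sigma N_\sigma-\Tr[\mu_\sigma+\Delta]_+\Big).
$$
Note that $L^{-d}\Ef\to\ef$. Let $I(x_1,\dots,x_N)$ be the number of particles that have another particle, of any spin, at distance less than $2R$. To estimate $I$ we average over all divisions of the particles into two groups, a device that goes back to L\'evy-Leblond \cite{LL}.

\begin{lem}\label{close}
We have $\EE\ge0$. For large $L$, uniformly in $\Psi$,
\beq
\langle I\rangle\le CNt^d+8\,\EE/\mu .
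\eeq
\end{lem}

\begin{proof}
Let $P$ be the projection onto the plane waves with $k^2\le2\mu$, and let $Q=1-P$. For each $\sigma$ we have $-\Delta\ge\mu_\sigma-[\mu_\sigma+\Delta]_++\mu Q$. Thus (\ref{pauli}) and $v\ge0$ imply
\beq\label{high}
\EE\ge\mu\sum_i\langle Q_i\rangle\ge0 .
\eeq

For $S\subset\{1,\dots,N\}$, let $\Omega_S$ be the union of the balls of radius $2R$ about the points $x_j$ with $j\notin S$. Given $i\ne j$, one quarter of all subsets $S$ contain $i$ but not $j$. Therefore
$$
I\le4\cdot2^{-N}\sum_S\ \sum_{i\in S}1_{\Omega_S}(x_i).
$$
Fix $S$ and the points $x_j$ with $j\notin S$. In the other variables $\Psi$ is still antisymmetric within each spin. The Schwarz inequality gives $1_{\Omega_S}\le2P1_{\Omega_S}P+2Q$, and by (\ref{pauli}),
$$
\sum_{i\in S}\big(P1_{\Omega_S}P\big)_i\le q\,\Tr\big[P1_{\Omega_S}P\big]=q\,|\Omega_S|\,L^{-d}\,\Tr P\le CNR^d\rho
$$
for large $L$. Hence $\langle I\rangle\le CNt^d+8\sum_i\langle Q_i\rangle$, and (\ref{high}) completes the proof.
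\end{proof}

\subsection{Assembling the estimates}

For each $\sigma$, consider only the particles whose spin is not $\sigma$. Let $Y_\sigma$ be the set of positions of those among them that are at distance at least $2R$ from all the rest of them. This set does not depend on the coordinates of the particles of spin $\sigma$, and $|Y_\sigma|\ge N-N_\sigma-I$. Assign half of each pair interaction to each member of the pair. Since $v\ge0$,
$$
H\ge\sum_\sigma\ \sum_{i:\,\sigma(i)=\sigma}\big(h_{Y_\sigma}\big)_i .
$$
In the term belonging to $\sigma$, fix the coordinates of the other spins, and apply (\ref{pauli}) and Lemma~\ref{shift} with $\nu=\mu_\sigma$. The result is
$$
\EE\ge\sum_\sigma\theta(\mu_\sigma)\,\big\langle|Y_\sigma|\big\rangle\ge\sum_\sigma\theta(\mu_\sigma)\,(N-N_\sigma)-\langle I\rangle\sum_\sigma\theta(\mu_\sigma).
$$
By (\ref{theta}), $\sum_\sigma\theta(\mu_\sigma)\le2b\rho$ for large $L$. We insert Lemma~\ref{close} and use $b\rho/\mu\le C\lambda$ to move the term containing $\EE$ to the left:
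$$
(1+C\lambda)\,\EE\ge\sum_\sigma\theta(\mu_\sigma)\,(N-N_\sigma)-Cb\rho Nt^d .
$$
Now take the infimum over $\Psi$, divide by $L^d$, and let $L\to\infty$. With (\ref{theta}) and $t^d\le t^2$ this gives
$$
(1+C\lambda)(e-\ef)\ge2b\sum_{\sigma<\tau}\rho_\sigma\rho_\tau-Cb\rho^2\Big(t^2+(\lambda/t^d)^{2/3}\Big).
$$
Division by $1+C\lambda$ costs at most $Cb\rho^2\lambda$, and $\lambda\le(\lambda/t^d)^{2/3}$ by (\ref{par}). This proves (\ref{lower}).

In 3D, with $\alpha=a\rho^{1/3}$ as before, choose $t=\alpha^{1/6}$. Then $a/R=\alpha^{5/6}$. For small $\alpha$ we have $R>R_0$, $4\pi a\le b\le8\pi a$ and $\lambda\le8\pi\alpha$, so (\ref{par}) holds. Both error terms in (\ref{lower}) are at most $Ca\rho^2\alpha^{1/3}$, and the proof of Theorem~\ref{T1} is complete.

\section{The Two-Dimensional Gas}\label{2dsect}

Inequalities (\ref{upper}) and (\ref{lower}) were proved for $d=2$ as well, so only $R$ remains to be chosen. Put $\alpha=1/|\ln(\rho a^2)|$. Then $R/a=t\,e^{1/(2\alpha)}$, and (\ref{defb}) gives
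$$
\lambda=b=\frac{4\pi\alpha}{1-2\alpha|\ln t|}.
$$
If $t$ is a fixed positive power of $\alpha$, then for small $\alpha$ we have $R>R_0$, the conditions (\ref{par}) hold, and
$$
4\pi\alpha\le b\le4\pi\alpha\big(1+C\alpha|\ln\alpha|\big).
$$
The choice $t=\alpha^{1/2}$ in (\ref{upper}) yields $\eps\le C\alpha|\ln\alpha|$. The choice $t=\alpha^{1/5}$ in (\ref{lower}) yields $\eps\ge-C\alpha^{2/5}$. These are the two bounds of Theorem~\ref{T2}.

\end{document}
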